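# Lossless sample-and-hold and global stabilization of nonlinear waves with finitely many updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article shows that hyperbolic systems with internal control can be driven exactly by controls that are held constant between updates, with a dwell time independent of the data. The linear dynamics is given by a skew-adjoint operator with finite speed of propagation. We prove that every continuous feedback has a self-triggered piecewise constant implementation, acting on a slightly larger region, whose state equals that of the continuous closed loop on a fixed time grid. Under exact observability, a bounded number of updates brings every state in the domain of the generator to rest. We then consider the defocusing cubic wave equation in dimension three under the geometric control condition. We prove that a state can be brought to rest with finitely many updates if and only if it lies in the domain of the generator, and that one dwell time serves for all such states, however large. The proofs rest on a Bézout identity with random sampling instants.

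## 1. Introduction

In event-triggered and self-triggered control, the input is held constant between instants chosen from the state [19, 1]. The purpose is to use few updates. The basic guarantee one wants is therefore a *dwell time*, that is, a positive lower bound on the time between updates, preferably independent of the initial state.

In infinite dimension, the classical guarantees rely on compactness. This is the case for periodic sampling [16] and for event-triggering [20]; see [13] for globally Lipschitz nonlinearities. A compact feedback cannot exponentially stabilize a conservative wave equation. After the study of the wave equation in [15], Baudouin and Ervedoza [4] proved that a relative triggering rule preserves exponential stability for skew-adjoint generators and bounded feedbacks. Their lower bound on the inter-event times depends on the datum and tends to zero with the time horizon, and nonlinear dynamics are left open.

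More recently, Baloul, Baudouin, Ervedoza, Liard and Lissy [2] treated general semigroups with an observer. They obtain a dwell time independent of the data when the monitored dynamics is bounded, which excludes waves. They also give a system for which no rule that samples the given feedback has both such a dwell time and bounded trajectories.

These works hold samples of a given bounded feedback. Here we design the held values together with the instants. For waves, linear or not, it turns out that one can have a universal dwell time and finitely many updates in total.

Consider the control system
$$\dot z(t)=Az(t)+Bu(t),\qquad z(0)=z_0, \tag{1}$$
on a Hilbert space $H$. We use three standing assumptions.

**Assumption 1:** The operator $A$ is skew-adjoint on $H$.

Set $\Lambda=(-A^2)^{1/2}$ and $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. Let $H_k$ be the Hilbert scale with norms $\|x\|_k=\|\langle\Lambda\rangle^kx\|$, so that $H_0=H$ and $H_1=\mathcal D(A)$. With $S_t(\lambda)=\sin(t\lambda)/\lambda$, we have
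$$e^{tA}=\cos(t\Lambda)+AS_t(\Lambda).$$
For a closed subspace $V\subset H$ and $r\ge0$, define
$$V^r=\overline{\operatorname{span}}\{\cos(t\Lambda)x:\ x\in V,\ |t|\le r\}.$$

**Assumption 2:** $B\in\mathcal L(U,H)$ with $U$ a Hilbert space, and there are a closed subspace $V$ and $\rho>0$ such that $V^\rho\subset\operatorname{Ran}B$.

**Assumption 3:** If $P$ is the orthogonal projection onto $V$, there are $T_0,c>0$ such that
$$\int_0^{T_0}\|Pe^{tA}\varphi\|^2dt\ge c\|\varphi\|^2\qquad\text{for all }\varphi\in H.$$

For the wave equation, $V$ consists of the forces supported in a set $\omega_0$. By finite speed of propagation, Assumption 2 holds when the actuator covers a $\rho$-neighbourhood of $\omega_0$. Assumption 3 is equivalent to the exponential stability of $A-P$ [10]; it is not needed for our first result.

By the closed graph theorem, $B$ has a bounded right inverse on $V^\rho$. We therefore write (1) as
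$$\dot z(t)=Az(t)+v(t),\qquad v(t)\in V^\rho. \tag{2}$$
A *step control* is a control that is constant on the intervals of a locally finite partition of time. The points of the partition are its *updates*.

We address three questions.

- What is lost by holding the input for a fixed minimal time? Nothing, at the times of a regular grid (Theorem 4).
- Can the system be stopped with finitely many updates? Yes, exactly for the data in $\mathcal D(A)$ (Theorem 6 and Proposition 7).
- Does this survive a superlinear term, for large data and with one dwell time? Yes, for the cubic wave equation (Theorem 8).

The main tool is the Bézout identity of Section 2. Averaging over three random shifts is an idea of Meisters and Schmidt [17], who used it to write a mean-zero function of $L^2(\mathbb T)$ as a sum of three differences. Bézout identities for the functions $S_t$, with a Diophantine loss of derivatives, appear in the snapshot problem for waves [7]. We need an identity that both preserves supports and loses no derivative on average. Let us also mention the related work of Khapalov [14], who obtained exact controllability of hyperbolic equations by impulses under a form of Huygens' principle.

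Throughout, $C$ denotes constants that depend neither on the data nor on the random parameters.

## 2. A Bézout identity

Let $s_0=1$, and let $s=(s_1,s_2,s_3)$ be uniformly distributed in $Q=\prod_{j=1}^3[j+1,\,j+1.01]$.

**Theorem 1.** *For almost every $s\in Q$ there are even entire functions $m_0^s,\dots,m_3^s$, real on $\mathbb R$, and a weight $W_s$ on $\mathbb R$, bounded below by an absolute positive constant, such that:*

*(i) $\sum_{j=0}^3m_j^s(\lambda)S_{s_j}(\lambda)=1$ for all $\lambda\in\mathbb C$;*

*(ii) $|m_j^s(\lambda)|\le C\langle\lambda\rangle\, W_s(\operatorname{Re}\lambda)\,e^{7.5|\operatorname{Im}\lambda|}$ for all $\lambda\in\mathbb C$;*

*(iii) $\sup_{\lambda\in\mathbb R}\mathbb E\,W_s(\lambda)^2\le C$, and $W_s(\lambda)\le\Gamma_s\langle\lambda\rangle^{1/2}$ on $\mathbb R$ for some finite $\Gamma_s$.*

**Proof.** For $n\in\mathbb Z\setminus\{0\}$ and $\lambda\in\mathbb R$, set
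$$\beta_n=\Big(\sum_{j=1}^3\sin^2(\pi ns_j)\Big)^{-1/2},\qquad W_s(\lambda)=\sum_{n\ne0}\beta_n\langle\lambda-\pi n\rangle^{-2}.$$
Since $\beta_n\ge3^{-1/2}$, the weight is bounded below. Moreover $W_s(\lambda)\le CW_s(\lambda')$ if $|\lambda-\lambda'|\le2$.

• First, the variables $\pi ns_j$ modulo $\pi$, $j=1,2,3$, are independent, with densities bounded by $101/\pi$. As $|x|^{-5/2}$ is locally integrable in $\mathbb R^3$, we have $\mathbb E\beta_n^{5/2}\le C$ uniformly in $n$. Minkowski's inequality gives the first part of (iii). Also $\sum_n\beta_n^{5/2}|n|^{-5/4}$ is finite almost surely. Hence $\beta_n=O(|n|^{1/2})$ almost surely, which gives the second part.

• Second, let $\psi(\lambda)=(\sin\lambda/\lambda)^4$. For $j=1,2,3$, define
$$m_j^s(\lambda)=\sum_{n\ne0}\pi n\,\beta_n^2\sin(\pi ns_j)\,\psi(\lambda-\pi n).$$
We have $|\psi(\lambda)|\le C\langle\lambda\rangle^{-4}e^{4|\operatorname{Im}\lambda|}$, $\beta_n^2|\sin(\pi ns_j)|\le\beta_n$ and $|n|\le C\langle\lambda\rangle\langle\lambda-\pi n\rangle$. So the series converges locally uniformly to an even entire function, and
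$$|m_j^s(\lambda)|\le C\langle\lambda\rangle W_s(\operatorname{Re}\lambda)e^{4|\operatorname{Im}\lambda|}.$$

• Third, $\psi(0)=1$ and $\psi$ vanishes at the other points of $\pi\mathbb Z$. Hence
$$D=1-\sum_{j=1}^3m_j^sS_{s_j}$$
vanishes at every $\pi n$ with $n\neq0$. Thus $m_0^s(\lambda)=\lambda D(\lambda)/\sin\lambda$ is even and entire, and (i) holds.

We have $|D(\lambda)|\le CW_s(\operatorname{Re}\lambda)e^{8.01|\operatorname{Im}\lambda|}$. Outside the discs $|\lambda-\pi n|<1$, we have $|\sin\lambda|\ge C^{-1}e^{|\operatorname{Im}\lambda|}$, which gives (ii) for $m_0^s$ there. Inside these discs, (ii) follows from the maximum principle. ∎

The next lemma is the usual finite propagation property of the functional calculus [6].

**Lemma 2.** *Let $m$ be even, entire and real on $\mathbb R$, with $|m(\lambda)|\le C\langle\lambda\rangle^\ell e^{b|\operatorname{Im}\lambda|}$ for some $\ell$ and $b$. If $x\in V^r\cap\mathcal D(m(\Lambda))$, then $m(\Lambda)x\in V^{r+b'}$ for every $b'>b$.*

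**Proof.** The product formula for cosines gives $\cos(t\Lambda)V^r\subset V^{r+|t|}$. Let $\chi\in C_c^\infty(-1,1)$ be real and even, with integral one. By the Paley–Wiener theorem,
$$m(\lambda)\hat\chi(\varepsilon\lambda)=\int k_\varepsilon(t)\cos(t\lambda)\,dt,$$
with $k_\varepsilon$ smooth and supported in $[-b-\varepsilon,b+\varepsilon]$. So $m(\Lambda)\hat\chi(\varepsilon\Lambda)x\in V^{r+b'}$ for small $\varepsilon$. These vectors converge to $m(\Lambda)x$ by dominated convergence. ∎

Let now $h>0$ and $\delta=h/90$. Let $\theta=(s,\sigma)$ be uniformly distributed in $Q\times Q$, with $\sigma_0=1$, and set
$$\mathcal W_\theta(\lambda)=W_s(10\delta\lambda)\,W_\sigma(\delta\lambda).$$
By independence and the spectral theorem, for every $k$ and $x\in H_k$,
$$\mathbb E\|\mathcal W_\theta(\Lambda)x\|_k^2\le C\|x\|_k^2,\qquad\text{and}\qquad \mathcal W_\theta(\lambda)\le\Gamma_\theta\langle\delta\lambda\rangle, \tag{3}$$
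with $\Gamma_\theta$ finite almost surely.

**Proposition 3 (One cell).** *Let $p,q\in V^r$, and suppose that the right-hand side of (5) is finite for $k=0$. There is a step control $v$ on $[-h/2,h/2]$, with values in $V^{r+88\delta}$, which vanishes near both ends and satisfies*
$$\int_{-h/2}^{h/2}e^{-tA}v(t)\,dt=p-Aq, \tag{4}$$
$$\sup_t\|v(t)\|_k\le C\delta^{-1}\|\mathcal W_\theta(\Lambda)\langle\delta\Lambda\rangle p\|_k+C\delta^{-2}\|\mathcal W_\theta(\Lambda)\langle\delta\Lambda\rangle^2q\|_k\qquad(k\le0). \tag{5}$$
*It depends linearly on $(p,q)$. It has $72$ updates, which depend only on $\theta$ and $h$. They are at distance at least $h/120$ from each other and from $\pm h/2$.*

**Proof.** Put $q_j=(10\delta)^{-1}m_j^s(10\delta\Lambda)q$. Theorem 1(i) gives $q=\sum_jS_{10\delta s_j}(\Lambda)q_j$. Since $2AS_t(\Lambda)=e^{tA}-e^{-tA}$, we obtain
$$p-Aq=\sum_{(c,a)}e^{-cA}a,$$
where $(c,a)$ runs over the nine pairs $(0,p)$ and $\pm(10\delta s_j,\,q_j/2)$, $0\le j\le3$. Define
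$$v(t)=\frac1{2\delta}\sum_{(c,a)}\sum_{l=0}^3\mathbf 1_{[c-\delta\sigma_l,\,c+\delta\sigma_l)}(t)\;m_l^\sigma(\delta\Lambda)a .$$
We have
$$\int_{c-\delta\sigma_l}^{c+\delta\sigma_l}e^{-tA}dt=2\delta\, e^{-cA}S_{\sigma_l}(\delta\Lambda).$$
A second use of Theorem 1(i) thus gives (4). Estimate (5) follows from Theorem 1(ii). By Lemma 2, $q_j\in V^{r+80\delta}$ and $v(t)\in V^{r+88\delta}$.

The updates lie within $0.11\delta$ of the points $\delta(10i\pm l)$, with $|i|\le4$ and $1\le l\le4$. These are $72$ distinct multiples of $\delta$ in $[-44\delta,44\delta]$. All the distances in the statement are therefore at least $0.78\delta\ge h/120$. ∎

## 3. Self-triggered stabilization

From now on, $0<h\le\min\{1,\rho/2\}$. We write $I_n=[nh,(n+1)h)$ and denote by $c_n$ the midpoint of $I_n$.

The operator $\int_a^be^{tA}dt$ is bounded from $H_{k-1}$ to $H_k$. Hence a step control with $J$ steps on $[0,T]$ satisfies
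$$\sup_{t\le T}\Big\|\int_0^te^{(t-t')A}v(t')\,dt'\Big\|_k\le C_TJ\sup_t\|v(t)\|_{k-1}. \tag{6}$$

**Theorem 4 (Lossless hold).** *Under Assumptions 1 and 2, let $u\in W^{1,1}_{loc}([0,\infty);V)$. There is a step control $v$ with values in $V^{2h}$, with $73$ updates in each $I_n$ and dwell time $h/120$, which has the following property. The solutions $z^u$ and $z^v$ of (2) with the same initial state satisfy, for every $n\in\mathbb N$,*
$$z^v(nh)=z^u(nh),$$
$$\sup_{I_n}\big(\|v-u\|+\|z^v-z^u\|_1\big)\le C\int_{I_n}\|\dot u\|\,dt.$$
*The constant $C$ is absolute, and $v|_{I_n}$ depends only on $u|_{I_n}$.*

**Proof.** Fix $n$. Let $\nu=\int_{I_n}\|\dot u\|\,dt$ and $g(t)=u(c_n+t)-u(c_n)$ for $|t|\le h/2$. Then $\int e^{-tA}g\,dt=p-Aq$, where
$$p=\int\cos(t\Lambda)g(t)\,dt,\qquad q=\int S_t(\Lambda)g(t)\,dt$$
belong to $V^{h/2}$.

Clearly $\|p\|\le h\nu$ and $\|q\|\le h^2\nu$. One integration by parts gives $\|\Lambda p\|\le2\nu$ and $\|\Lambda^2q\|\le2\nu$. By (3), the right-hand side of (5) with $k=0$ has expectation at most $C\nu$. Choose $\theta$ for which it is at most $C\nu$, let $v_n$ be the control of Proposition 3, and set
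$$v(t)=u(c_n)+v_n(t-c_n),\qquad t\in I_n.$$
By (4), $\int_{I_n}e^{-tA}(v-u)\,dt=0$. The states therefore agree on the grid, by induction on $n$.

On $I_n$, the difference $z^v-z^u$ is the response to $v_n-g$, starting from zero. Its $H_1$ norm is at most $C\nu$, by (6) for $v_n$ and by an integration by parts for $g$. ∎

**Corollary 5 (Exact emulation).** *Under Assumptions 1 and 2, let $K\in\mathcal L(H,V)$. There is a self-triggered law with dwell time $h/120$, which reads the state only at the times $nh$, such that*
$$z(nh)=e^{nh(A+K)}z_0\qquad\text{for all }z_0\in\mathcal D(A),\ n\in\mathbb N.$$
*If $\|e^{t(A+K)}\|\le Me^{-\alpha t}$, then $\|z(t)\|_1\le CMe^{-\alpha t}\|z_0\|_1$, with the same exponent $\alpha$.*

**Proof.** On $I_n$, apply Theorem 4 to $u(t)=Ke^{(t-nh)(A+K)}z(nh)$. This function is $C^1$, with $\|\dot u\|\le C\|z(nh)\|_1$. The last claim follows because $A$ and $A+K$ have equivalent graph norms. ∎

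We now add Assumption 3. The estimates (7) and (8) below are recorded for use in Section 4.

**Theorem 6 (Finitely many updates).** *Under Assumptions 1, 2 and 3, let $T=Nh>T_0$ with $N\in\mathbb N$. Every $x\in\mathcal D(A)$ is steered to $0$ at time $T$ by a step control with $72N$ updates, such that*
$$\sup_t\big(\|v(t)\|+\|z(t)\|_1\big)\le C\|x\|_1.$$
*The updates are at distance at least $h/120$ from each other and from $0$ and $T$, and $v$ vanishes near $0$ and $T$.*

*More precisely, for almost every $\theta$ there is a linear map $R_\theta$, defined on a space $X_\theta$ with $H_2\subset X_\theta\subset H_1$, with the following properties. The step control $R_\theta x$ steers $x$ to $0$ at time $T$, and its updates depend only on $\theta$. Each $x\in H_1$ belongs to $X_\theta$ almost surely, and*
$$\mathbb E\sup_t\|R_\theta x(t)\|_{k-1}^2\le C\|x\|_k^2\qquad(k=-1,0,1), \tag{7}$$
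$$\sup_t\|R_\theta x(t)\|\le C\Gamma_\theta\|x\|_2\qquad(x\in H_2). \tag{8}$$

**Proof.** • First, we build a regular control as in [9]. Let $\eta\in C_c^\infty(0,T)$ be nonnegative and equal to $1$ on an interval of length $T_0$. The self-adjoint operator
$$G=\int\eta(t)e^{-tA}Pe^{tA}dt$$
is invertible by Assumption 3. The map
$$t'\mapsto e^{t'A}Ge^{-t'A}=\int\eta(t+t')e^{-tA}Pe^{tA}dt$$
is smooth in operator norm, and so is $t'\mapsto e^{t'A}G^{-1}e^{-t'A}$. Therefore $G^{-1}$ is bounded on $H_1$ and $H_2$, and by duality on $H_{-1}$. With $\varphi=-G^{-1}x$ and $u(t)=\eta(t)Pe^{tA}\varphi$, we have
$$x+\int e^{-tA}u(t)\,dt=0.$$

• Second, write $\eta=\sum_{n=0}^{N-1}\eta_n$ with $\eta_n\in C_c^\infty(c_n-h,c_n+h)$. Set $f_n(t)=\eta_n(c_n+t)Pe^{(c_n+t)A}\varphi$ and
$$p_n=\int\cos(t\Lambda)f_n(t)\,dt,\qquad q_n=\int S_t(\Lambda)f_n(t)\,dt.$$
Then $p_n,q_n\in V^h$ and $x+\sum_ne^{-c_nA}(p_n-Aq_n)=0$. We claim that
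$$\|p_n\|_k+\|q_n\|_{k+1}\le C\|x\|_k\qquad(k=-1,0,1,2). \tag{9}$$

Indeed, for $\chi\in C_c^\infty(\mathbb R)$ and any real $k$, Peetre's inequality gives
$$\|\chi(t)e^{\pm it\lambda}\|_{H^k(\mathbb R)}\le C\langle\lambda\rangle^k,\qquad\|\chi(t)S_t(\lambda)\|_{H^k(\mathbb R)}\le C\langle\lambda\rangle^{k-1}.$$
By the spectral theorem, $\|f_n\|_{H^k(\mathbb R;H)}\le C\|\varphi\|_k$. In the same way, the functions $\chi(t)\cos(t\Lambda)\xi$ and $\chi(t)S_t(\Lambda)\xi$ have $H^{-k}(\mathbb R;H)$ norms at most $C\|\xi\|_{-k}$ and $C\|\xi\|_{-k-1}$ respectively. Taking $\chi=1$ on $[-h,h]$ and pairing these functions with $f_n$ proves (9).

• Third, apply Proposition 3 to each $(p_n,q_n)$ with the same $\theta$, and place the resulting control on $I_n$. This defines $R_\theta x$ on the space $X_\theta$ of those $x\in H_1$ for which the proposition applies in every cell. The values lie in $V^{2h}$, and (4) gives $x+\int_0^Te^{-tA}R_\theta x\,dt=0$.

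Estimates (7) and (8) follow from (3), (5) and (9). The first assertion of the theorem follows from (7) with $k=1$ and (6). ∎

The regularity of the data, the observability assumption and the dependence of the instants on the state are all needed, in the following sense.

**Proposition 7 (Necessity).** *Let Assumption 1 hold.*

*(i) A state steered to $0$ by a step control with finitely many updates belongs to $\mathcal D(A)$.*

*(ii) If every state of $\mathcal D(A)$ is steered to $0$ at time $T$ by a $V$-valued step control, then for every $r>0$ Assumption 3 holds for $V^r$, in time $T+2r$.*

*(iii) If $A$ has the eigenvalues $in\lambda_0$ for all $n\ge1$, with $\lambda_0>0$, then no fixed finite set of updates steers all of $\mathcal D(A)$ to $0$, even if $V=H$.*

**Proof.** Extend the control by zero, and let $d_j$ be its jumps, at the times $t_j$. If it steers $z_0$ to $0$, then
$$z_0=-\int e^{-tA}v(t)\,dt\in\mathcal D(A),\qquad Az_0=-\sum_je^{-t_jA}d_j,\qquad\sum_jd_j=0. \tag{10}$$
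This proves (i).

In case (ii), write $\varphi(t)=e^{tA}\varphi$. By (10),
$$|\langle(1-A)z_0,\varphi\rangle|\le C(z_0)\sup_{[0,T]}\|P\varphi(t)\|.$$
Since $1-A$ is onto, the uniform boundedness principle gives $\|\varphi\|\le C\sup_{[0,T]}\|P\varphi(t)\|$.

Let $P_r$ be the orthogonal projection onto $V^r$. For $|a|\le r/2$ we have $P=PP_r$ and $P\cos(a\Lambda)=P\cos(a\Lambda)P_r$. The identity $1=2\cos^2(a\Lambda)-\cos(2a\Lambda)$ then gives
$$\|P\varphi(t)\|\le\sum_{j=\pm1,\pm2}\|P_r\varphi(t+ja)\|.$$
Averaging over $a\in(0,r/2)$ proves (ii).

In case (iii), let $\varphi_n$ be normalized eigenvectors, and let $\varepsilon_n=\max_j|e^{in\lambda_0t_j}-1|$. If the fixed instants $t_j$ served for every $z_0$, then (10) would give $|\langle(1-A)z_0,\varphi_n\rangle|\le C(z_0)\varepsilon_n$. Uniform boundedness would imply $\inf_n\varepsilon_n>0$. This contradicts Dirichlet's theorem on simultaneous approximation. ∎

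**Remark.** By (8), almost every fixed schedule does work for all data in $\mathcal D(A^2)$, with a linear law. Adapting the instants to the state recovers the missing derivative.

## 4. The cubic wave equation

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, whose boundary has no contact of infinite order with its tangent lines. Let $\omega_0\subset\Omega$ be an open set satisfying the geometric control condition: every generalized ray meets $\omega_0$ within a fixed time. Let $\omega\subset\Omega$ contain all points of $\Omega$ at distance at most $\rho$ from $\omega_0$. We consider
$$w_{tt}-\Delta w+w^3=\mathbf 1_\omega u\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega. \tag{11}$$
With $z=(w,w_t)$, this reads $\dot z=Az+F(z)+v$, where
$$H=H_0^1\times L^2,\qquad A=\begin{pmatrix}0&I\\ \Delta&0\end{pmatrix},\qquad F(z)=(0,-w^3),\qquad v=(0,\mathbf 1_\omega u).$$
Here $A$ is invertible and $H_1=(H^2\cap H^1_0)\times H^1_0$. The energy is
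$$E(z)=\tfrac12\|z\|^2+\tfrac14\|w\|_{L^4}^4.$$

Take $V=\{0\}\times L^2(\omega_0)$. Assumption 2 holds by finite speed of propagation, and Assumption 3 holds by [3]. We fix $h$ and $T$ as in Theorem 6, and set $\tau=h/120$.

**Theorem 8 (Global stabilization with a universal dwell time).** *A state $z_0\in H$ of (11) can be steered to $0$ by a step control with finitely many updates if and only if $z_0\in\mathcal D(A)$.*

*There is a self-triggered state feedback that does so for every $z_0\in\mathcal D(A)$, with dwell time $\tau$. If $E(z_0)\le R$, the settling time and the number of updates are at most*
$$C(R)+C\log(2+\|z_0\|_1).$$
*If $\|z_0\|_1$ is small, the settling time is at most $T$ and $\sup_t\|z(t)\|_1\le C\|z_0\|_1$.*

*Moreover, any two states of $\mathcal D(A)$ can be joined by a step control with finitely many updates and dwell time $\tau$.*

We use two published results.

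- **Joly and Laurent [11].** If $a\ge0$ is smooth and equals $1$ on $\omega_0$, the energy of every finite energy solution of $w_{tt}-\Delta w+aw_t+w^3=0$, with Dirichlet conditions, tends to zero.
- **Burq, Lebeau and Planchon [5].** The solutions of $\phi_{tt}-\Delta\phi=f$, with Dirichlet conditions, satisfy
$$\|\phi\|_{L^5(0,T;L^{10})}\le C\big(\|(\phi,\phi_t)(0)\|+\|f\|_{L^1(0,T;L^2)}\big). \tag{12}$$

We also recall some standard facts. The map $F$ is smooth on $H$, and (11) is globally well posed. Between two updates the equation is autonomous. It therefore preserves $\mathcal D(A)$ in both time directions [18, Section 6.1], and $\dot z$ solves the linearized equation. If $v$ vanishes near $0$ and has jumps $d_j$ at the times $t_j$, then for $z_0\in\mathcal D(A)$,
$$\dot z(t)=e^{tA}(Az_0+F(z_0))+\sum_{t_j\le t}e^{(t-t_j)A}d_j-\int_0^te^{(t-t')A}(0,3w^2w_t)(t')\,dt'. \tag{13}$$

Global controllability results for (11) usually combine stabilization with a local argument [8]. Here we need three stages. The first makes the state small in a weak norm only. It is a sampled version of the argument of Jurdjevic and Quinn [12].

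**Lemma 9.** *Let $R,\varepsilon>0$. There are $T_1,e_0>0$ with the following property. For every $x\in H$ with $E(x)\le R$ and $\|x\|_{-1}\ge\varepsilon$, there is a control which vanishes for a time in $[\tau,T_1]$, is then constant and of norm at most $1$ for a time in $[\tau,2\tau]$, and lowers the energy by at least $e_0$.*

**Proof.** We first claim that there are $T_1,\gamma>0$ such that the uncontrolled solution starting from any such $x$ satisfies
$$\|w(t+b)-w(t)\|_{L^2(\omega)}\ge\gamma\qquad\text{for some }t\in[\tau,T_1],\ b\in[\tau,2\tau].$$
Otherwise there are such solutions $w_j$ for which this quantity is less than $1/j$ for all $t\in[\tau,j]$ and $b\in[\tau,2\tau]$. A subsequence converges weakly, and strongly in $C_{loc}([0,\infty);L^2)$, to an uncontrolled finite energy solution $w$.

The embedding $H\subset H_{-1}$ is compact, so the initial state of $w$ is not zero. Its energy is thus a positive constant. On the other hand, $w_t=0$ on $(2\tau,\infty)\times\omega$. Hence, for $t>2\tau$, $w$ solves the damped equation with a coefficient $a$ vanishing outside $\omega$. This contradicts [11] and proves the claim.

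Take $t$ and $b$ as in the claim, and let $g=\mathbf 1_\omega(w(t+b)-w(t))$. Apply the constant force $u=-\kappa g$ on $[t,t+b)$, and call $\tilde w$ the controlled solution. If $\|u\|_{L^2}\le1$, Gronwall's lemma gives
$$\|\tilde w(t+b)-w(t+b)\|_{L^2}\le L\|u\|_{L^2},$$
where $L$ depends only on $R$. Choose $\kappa=\kappa(R)>0$ so small that $\|u\|_{L^2}\le1$ and $\kappa L\le1/2$. Because the force is constant in time, the energy changes by
$$\langle u,\tilde w(t+b)-w(t)\rangle_{L^2}\le-\kappa\|g\|_{L^2}^2+\kappa^2L\|g\|_{L^2}^2\le-\kappa\gamma^2/2.\qquad∎$$

The second stage shows that the linear control of Theorem 6 is effective for weakly small states, even when their energy and graph norm are large. Set
$$\mu(x)=\|x\|_{-1}^{1/10}\|x\|^{9/10}\le\|x\|.$$
By interpolation, the first component of $x$ has $L^5$ norm at most $C\mu(x)$.

**Lemma 10.** *There are $c_0,C_0>0$ such that, if $x\in\mathcal D(A)$ and*
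$$\mu(x)(1+\|x\|)\le c_0, \tag{14}$$
*then for a suitable $\theta$ the solution of (11) with initial state $x$ and control $R_\theta x$ satisfies*
$$\|z(T)\|_k\le C_0\,\mu(x)^2\|x\|_k\qquad(k=0,1).$$

**Proof.** We may assume $x\ne0$. By (7) and Markov's inequality, we can choose $\theta$ such that $\sup_t\|R_\theta x\|_{k-1}\le C\|x\|_k$ for the three values $k=-1,0,1$ at once. By (6), the solution $z_L$ of the linear equation with this control satisfies
$$z_L(T)=0,\qquad\sup_t\|z_L(t)\|_k\le C\|x\|_k\quad(k=-1,0,1).$$
Write
$$y(t)=z(t)-z_L(t)=\int_0^te^{(t-t')A}F(z(t'))\,dt',\qquad M(t)=\sup_{[0,t]}\|w\|_{L^5}.$$

• First, we estimate $y$ in $H$. Let $\phi$ be the free linear wave whose state at time $t$ is $\xi$, with $\|\xi\|=1$. Integrating by parts in time,
$$\langle y(t),\xi\rangle=-\int_0^t\!\!\int_\Omega w^3\phi_t=-\Big[\int_\Omega w^3\phi\Big]_0^t+3\int_0^t\!\!\int_\Omega w^2w_t\,\phi .$$
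Hölder's inequality gives
$$\Big|\int_\Omega w^3\phi\Big|\le C\|w\|_{L^5}^2\|w\|_{L^6}\|\phi\|_{L^6},\qquad\Big|\int_\Omega w^2w_t\phi\Big|\le\|w\|_{L^5}^2\|w_t\|_{L^2}\|\phi\|_{L^{10}}.$$
With (12), we obtain $\|y(t)\|\le CM(t)^2\sup_{[0,t]}\|z\|$. As long as $M(t)$ stays below a fixed small number, it follows that
$$\sup_{[0,t]}\|y\|\le CM(t)^2\|x\|,\qquad M(t)\le C_1\mu(x)+CM(t)^2\|x\|.$$
Here $C_1\mu(x)$ bounds the $L^5$ norm of the first component of $z_L$; in particular $M(0)\le C_1\mu(x)$. If $c_0$ is small, (14) and the continuity of $M$ give $M(T)\le2C_1\mu(x)$. This proves the case $k=0$.

• Second, let $M=M(T)$ and $Z=\|w_t\|_{L^1(0,T;L^{10})}$. Hölder's inequality and the embedding $H^2\subset L^{10}$ give
$$\|F(z(t))\|\le CM^2\|z(t)\|_1,\qquad\|w^2w_t\|_{L^1(0,T;L^2)}\le M^2Z.$$
The first component of $\dot z$ is $w_t$. Applying (12) to each term of (13), we see that $Z$ is finite, since $w^2w_t\in L^\infty(0,T;L^2)$, and that
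$$Z\le C\|x\|_1+CM^2Z.$$
Hence $Z\le C\|x\|_1$ if $c_0$ is small. Finally, $z(T)=y(T)$, and an integration by parts gives
$$Ay(T)=-F(z(T))+e^{TA}F(x)-\int_0^Te^{(T-t)A}(0,3w^2w_t)\,dt.$$
Thus $\|z(T)\|_1\le CM^2\big(\|z(T)\|_1+\|x\|_1\big)$. Absorbing the first term proves the case $k=1$. ∎

The last stage is exact. It uses the fact that the nonlinearity gains the derivative that (8) loses.

**Lemma 11.** *There is $c_1>0$ such that every $x$ with $\|x\|_1\le c_1$ is steered to $0$ at time $T$ in (11) by a step control whose updates are as in Theorem 6, with $\sup_t\|z(t)\|_1\le C\|x\|_1$.*

**Proof.** Since $H^2\cap H^1_0$ is an algebra, $F$ maps $H_1$ into $H_2$, and
$$\|F(x')-F(x'')\|_2\le C(\|x'\|_1+\|x''\|_1)^2\|x'-x''\|_1. \tag{15}$$
Fix $\Gamma_0$ such that $\Gamma_\theta\le\Gamma_0$ with probability at least $3/4$. By (7) and Markov's inequality, there is $\theta$ such that $\Gamma_\theta\le\Gamma_0$ and $\sup_t\|R_\theta x\|\le C\|x\|_1$.

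For $z\in C([0,T];H_1)$, define
$$v[z]=R_\theta x+R_\theta\int_0^Te^{-tA}F(z(t))\,dt,$$
$$\Psi[z](t)=e^{tA}x+\int_0^te^{(t-t')A}\big(F(z)+v[z]\big)(t')\,dt'.$$
Then $\Psi[z]\in C([0,T];H_1)$ and $\Psi[z](T)=0$. By (6), (8) and (15), $\Psi$ is a contraction of a ball of radius $C\|x\|_1$ if $c_1$ is small. Its fixed point is the required trajectory. ∎

**Proof of Theorem 8.** The condition $z_0\in\mathcal D(A)$ is necessary because each hold interval preserves $\mathcal D(A)$ backward in time.

For the converse, decrease $c_0$ so that $C_0c_0^2\le1/2$ and $C_0c_0\le1$. For each integer $R\geq1$, choose $\varepsilon(R)>0$ such that $E(x)\le R$ and $\|x\|_{-1}\le\varepsilon(R)$ imply (14). The feedback reads the current state $x$, applies the first admissible rule of the following list, and reads the state again when that control ends.

1. If $\|x\|_1\le c_1$, use Lemma 11, and then the zero control for all later times.
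2. If (14) holds, use Lemma 10.
3. Otherwise, use Lemma 9 with $R=\lceil E(x)\rceil$ and $\varepsilon=\varepsilon(R)$.

Each of these controls begins with a zero value held for at least $\tau$, and all its other values are held for at least $\tau$. The dwell time is therefore $\tau$.

Let $E(z_0)\le R$. Each use of rule 3 lowers the energy by an amount bounded below in terms of $R$. Another rule thus applies after a time and a number of updates bounded by $C(R)$. Meanwhile the energy stays bounded, and $\|w^2w_t\|_{L^2}\le C(R)\|\dot z\|$. By (13) and Gronwall's lemma, the graph norm is then at most $C(R)(1+\|z_0\|_1)$.

Rule 2 divides both $\|x\|$ and $\|x\|_1$ by at least two. It also preserves (14), because
$$\mu(z(T))\le\|z(T)\|\le C_0\mu(x)^2\|x\|\le\mu(x).$$
Rule 3 is therefore never used again. Rule 1 applies after at most $C(R)+C\log(2+\|z_0\|_1)$ uses of rule 2, and it brings the state to $0$.

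The statement on small data is Lemma 11. The last statement follows from the time reversibility of (11), by passing through $0$ and resting there for a time $\tau$. ∎

## 5. Examples of application

**Wave equation –** Consider
$$w_{tt}-\Delta w+p(x)w=\mathbf 1_\omega u$$
on a bounded domain of $\mathbb R^d$, with Dirichlet conditions and $p\ge0$ bounded, as in [4]. Let $\omega_0$ be any open set, and let $\omega$ contain its $\rho$-neighbourhood in the domain. Corollary 5 applies to the damping $-k\mathbf 1_{\omega_0}w_t$, for any gain $k>0$ and without any geometric condition. Whatever decay the damped equation has, exponential or slower, is reproduced exactly at the times $nh$.

By finite speed of propagation, the two solutions even coincide at all times outside the $3h$-neighbourhood of $\omega_0$. If $\omega_0$ satisfies the geometric control condition, Theorem 6 stops the wave in any time larger than the observability time.

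**Vibrating string –** Take the domain $(0,1)$, $p=0$, and an interval $\omega$ of length $\varepsilon$. With $\omega_0$ the middle third of $\omega$ and $T=3$, Theorem 6 uses $O(1/\varepsilon)$ updates.

This order is optimal. After odd extension to a circle of length $2$, the Riemann invariant of $e^{-t_jA}d_j$ is supported in a set of measure $2\varepsilon$. If $z_0$ is the first eigenmode, the Riemann invariant of $Az_0$ is nonzero almost everywhere. Then (10) requires at least $1/\varepsilon$ updates. Proposition 7(iii) also applies here, so the updates must depend on the state.

**Maxwell's equations –** For the Maxwell system in a perfectly conducting cavity, controlled by a current supported in $\omega$, take $V=L^2(\omega_0)^3\times\{0\}$. The operator $\cos(t\Lambda)$ does not mix the electric and magnetic components, and it propagates supports at finite speed. So Assumption 2 holds, and Theorem 4 and Corollary 5 apply.

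**A family of transport equations –** This example, taken from [4], shows that Assumption 2 cannot be dropped from Theorem 6. Let $H=L^2(\mathbb R/\mathbb Z\times(1,\infty))$ and $A=-\xi\partial_x$, with controls supported in $\{0<x<1/2\}$. The system is exponentially stabilizable by damping [4], but its speeds $\xi$ are unbounded.

Let $t_1,\dots,t_J$ be any finite set of updates. By Dirichlet's theorem, there is $\xi_0>1$ such that every $t_j\xi_0$ is within $1/8$ of an integer. Then every $e^{-t_jA}d_j$ vanishes near the point $(3/4,\xi_0)$. By (10), the datum $z_0=e^{-\xi}\sin(2\pi x)$ cannot be steered to $0$ with finitely many updates.

## 6. Conclusion

For conservative systems with finite speed of propagation, holding the control for a fixed minimal time costs only a slightly larger control region. Continuous closed loops are reproduced exactly on a grid, and observable systems are stopped with a bounded number of updates. For the cubic wave equation, finitely many updates suffice for all data in the domain of the generator, with a dwell time fixed by the geometry alone.

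These results have limitations. The laws use the model and the full state. Their held values are bounded by the graph norm of the state rather than by its energy, so they are not samples of a bounded feedback, which is the setting of the negative result of [2]. We have not proved robustness with respect to errors in the model or in the update times, and we have not tried to optimize the numerical constants.

Boundary controls are not covered, nor are the Schrödinger and Korteweg–de Vries equations with localized control. Output feedback and nonlinearities up to the quintic power are other natural directions.
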